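# A short proof of the isotropic Darboux wreath theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Pottmann showed that an infinitesimal isometry of a surface in isotropic 3-space generates a closed wreath of six surfaces. We derive their theorem from one identity for area forms and three linear equations that the construction merely permutes. We also determine when the six surfaces are different.

## 1. Previous work and what is new

In Euclidean space, an infinitesimal bending generates Darboux's wreath of twelve surfaces [1, 5]. Sévennec [6] presents it through two involutions on triples (surface, velocity field, rotation field) and explains its closure by triality.

Müller and Pottmann [2] introduced isometries of surfaces in isotropic space $I^3$ and proved that the corresponding wreath has six members. This is their theorem "Darboux wreath I". Theirs is the only proof I know, and my comparison is with its arXiv version.

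Their central step shows that the translation diagram $\bar C$ is a velocity diagram of the rotation diagram $C$. They evaluate three $3\times3$ determinants and three metric coefficients of $C+t\bar C$ by "lengthy but simple computations", and then differentiate the curvature. A similar computation is invoked for a further pair $(B,\bar B)$, and a separate differentiation identifies $\bar B$.

**What is new** is the following argument. Three linear relations, which are among the conclusions of [2], already characterize a surface together with its velocity and rotation diagrams, in any parametrization. The two operations that generate the wreath only reorder these relations. This removes all the computations just listed and gives closure at the same time. The only outside result needed is that a closed 1-form on a simply connected domain is exact.

Section 3 contains this proof. Section 4 treats two points not examined in [2]: non-triviality of the new velocity fields, and distinctness of the six members. The count "six" has an exception, which we identify. Section 5 deduces the companion theorem "Darboux wreath II".

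The use of triples and two involutions is borrowed from Sévennec's account of Darboux's construction. Curvature as a ratio of areas is classical [4], and it is linked to flexibility in [2, 3]. For a graph parametrization, the equivalence in Lemma 2 is contained in [2].

## 2. Definitions and statement

All maps are smooth on a simply connected domain $U\subset\mathbb R^2$ with coordinates $(u,v)$. Let $J(a_1,a_2)=(-a_2,a_1)$. For $a:U\to\mathbb R^2$ put
$$[a]=da_1\wedge da_2 .$$
Then $[Ma]=\det M\,[a]$ for every constant matrix $M$.

**Surfaces.** The space $I^3$ is $\mathbb R^2\times\mathbb R$, with points $(x,z)$ and metric $|dx|^2$. As in [2], we record a surface together with its tangent planes. Thus a *surface* is a map
$$X=(x,z,p):U\to\mathbb R^2\times\mathbb R\times\mathbb R^2\qquad\text{with}\qquad dz=p\cdot dx .$$
We call $x=x_X$ its *top view*, $z=z_X$ its *height* and $p=p_X$ its *slope*. Top view and slope determine the height up to a constant.

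Singular points are allowed. The surface is *admissible* where $[x]\neq0$, which is exactly where $(x,z)$ is an immersion. There it is locally a graph with gradient $p$. Its isotropic Gaussian curvature is the Hessian determinant of that graph:
$$K(X)=[p]/[x].$$

**Duality.** The polarity in the isotropic unit sphere $2z=|x|^2$ is
$$\delta(x,z,p)=(p,\ x\cdot p-z,\ x).$$
It is an involution that exchanges top view and slope. It sends surfaces to surfaces, because $d(x\cdot p-z)=x\cdot dp$.

**Velocity diagrams.** Following [2], we normalize velocity fields so that their top view is a quarter turn of the top view of the surface. So we consider pairs of surfaces $(X,Y)$ with
$$x_Y=Rx_X,\qquad R\in\{J,-J\}.$$
Note that $R^{-1}=R^{\mathsf T}=-R$. Such a pair is *I-orthogonally related*: the quadratic form $dx_X\cdot dx_Y$ vanishes.

Let $X+tY$ have the points $(x_X+tx_Y,\ z_X+tz_Y)$. Then $Y$ is a *velocity diagram* of $X$ if the metric of $X+tY$, and its curvature at all admissible points, are stationary at $t=0$.

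A velocity diagram is *trivial* if it comes from an infinitesimal motion of $I^3$. In our normalization this means that $z_Y$ is an affine function of $x_X$, so that $Y$ lies in a non-vertical plane. A surface with a non-trivial velocity diagram is *infinitesimally flexible*.

**Displacement diagrams.** The *translation diagram* of $(X,Y)$ is $\delta Y$. A *rotation diagram* of $(X,Y)$ is a surface with top view $Rp_Y$ and slope $R^{-1}p_X$. If it exists, it is unique up to vertical translation.

These are the definitions of [2], written without coordinates. Indeed, list only the points of each surface, and take $F=(u,v,f)$, $V=(-v,u,n)$ and $R=J$. Then $p_F=\nabla f$ and $p_V=J\nabla n$, and we recover their formulas
$$\bar C=(-n_v,\ n_u,\ un_u+vn_v-n),\qquad C=(-n_u,-n_v,c),\qquad dc=f_u\,dn_v-f_v\,dn_u .$$
For the reversed pair $(V,F)$, with $R=-J$, we recover their formulas
$$B=(f_u,\ f_v,\ uf_u+vf_v-f),\qquad \bar B=(f_v,-f_u,\bar b),\qquad d\bar b=n_v\,df_u-n_u\,df_v .$$

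**Theorem 1 (Darboux wreath I).** *Let $V=(-v,u,n)$ be a velocity diagram of $F=(u,v,f)$. Then $(F,V)$ has rotation and translation diagrams $C,\bar C$, and $(V,F)$ has rotation and translation diagrams $\bar B,B$. For any choice of $C$, and a suitable integration constant in $\bar B$, the following hold.*

*(i) $C$ and $\bar C$ are velocity diagrams of each other.*

*(ii) Repeatedly passing to the rotation and translation diagrams, and exchanging the two, closes after three steps:*
$$(F,V)\to(\bar C,C)\to(\bar B,B)\to(F,V).$$
*Without the exchange it closes after two steps. Other integration constants change the members only by vertical translations.*

*(iii) The wreath consists of the six members $F,V,C,\bar C,B,\bar B$. Suppose all are admissible, that is, $K(F)K(V)\ne0$ on $U$. Then they are pairwise different parametrized surfaces, unless one of $F,V,C$ lies on the unit sphere. In that case exactly five are different.*

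*(iv) In each of the pairs $(V,F)$, $(C,\bar C)$, $(B,\bar B)$, the members are I-orthogonally related and are velocity diagrams of each other. If neither $F$ nor $V$ is planar, these velocity diagrams are non-trivial in every admissible pair, so its members are infinitesimally flexible.*

*(v) The pairs $(V,\bar C)$, $(F,B)$, $(C,\bar B)$ are related by $\delta$.*

*(vi) The pairs $(F,C)$, $(\bar C,B)$, $(\bar B,V)$ have parallel tangent planes at corresponding points once the second surface is rotated by $\pi/2$ about the $z$-axis.*

Both provisos are necessary. For $f=(u^2+v^2)/2$ and $n=uv$ one has $B=F$, so the count in [2] must be read generically. A planar $F$ or $V$ is a trivial velocity diagram of the other.

## 3. The proof

**Lemma 2.** *Let $X,Y$ be surfaces with $x_Y=Rx_X$. If $(X,Y)$ has a rotation diagram, then $Y$ is a velocity diagram of $X$. The converse holds if $X$ is admissible.*

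*Proof.* Write $x=x_X$, $p=p_X$, $q=p_Y$ and $R=\varepsilon J$. The height of a rotation diagram is a primitive of
$$R^{-1}p\cdot d(Rq)=-p\cdot dq.$$
So a rotation diagram exists if and only if $d(p\cdot dq)=0$.

The top view of $X+tY$ is $Mx$, where $M=I+tR$ satisfies $M^{\mathsf T}M=(1+t^2)I$ and $\det M=1+t^2$. Hence the metric is always stationary.

The height of $X+tY$ has differential $(p-tRq)\cdot dx$, so its slope is $M^{-\mathsf T}(p-tRq)$. Since $p-tRq=(p_1+\varepsilon tq_2,\ p_2-\varepsilon tq_1)$, at admissible points we get
$$K(X+tY)=\frac{[p-tRq]}{(1+t^2)^2\,[x]}=\frac{[p]-\varepsilon t\,d(p\cdot dq)+t^2[q]}{(1+t^2)^2\,[x]} .$$
This is stationary at $t=0$ exactly where $d(p\cdot dq)=0$. ∎

*Proof of Theorem 1.* Call three surfaces $(X,Y,Z)$ an *$R$-triple* if
$$x_Y=Rx_X,\qquad x_Z=Rp_Y,\qquad p_X=Rp_Z. \tag{1}$$
This says that $Z$ is a rotation diagram of $(X,Y)$. By Lemma 2, $Y$ is then a velocity diagram of $X$. Define
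$$D(X,Y,Z)=(Z,\delta Y,X),\qquad S(X,Y,Z)=(Y,X,\delta Z).$$
On the first two entries, $D$ passes to the rotation and translation diagrams, and $S$ exchanges the two surfaces.

Both maps send $R$-triples to $R^{-1}$-triples. Indeed, $\delta$ exchanges $x$ and $p$, so in either case the three required equations are
$$x_X=R^{-1}x_Y,\qquad p_Y=R^{-1}x_Z,\qquad p_Z=R^{-1}p_X ,$$
and these are (1).

Since $F$ is admissible, Lemma 2 gives a $J$-triple $(F,V,C)$. Put $\bar C=\delta V$, $B=\delta F$ and $\bar B=\delta C$. Using only $\delta^2=\mathrm{id}$, we obtain
$$
\begin{aligned}
(F,V,C)&\xrightarrow{D}(C,\bar C,F)\xrightarrow{S}(\bar C,C,B)\xrightarrow{D}(B,\bar B,\bar C)\\
&\xrightarrow{S}(\bar B,B,V)\xrightarrow{D}(V,F,\bar B)\xrightarrow{S}(F,V,C).
\end{aligned}\tag{2}
$$
These are alternately $J$-triples and $(-J)$-triples. We read off the assertions.

- The triple $(V,F,\bar B)$ shows that $\bar B=\delta C$ is a rotation diagram of $(V,F)$. This proves the existence statement and (v).
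- In every triple, the second entry is a velocity diagram of the first and is I-orthogonally related to it. This proves (i) and the first sentence of (iv).
- The cycle (2) and the identity $D^2=\mathrm{id}$ give the closure in (ii) and the list in (iii). New top views and slopes depend only on old top views and slopes, so other integration constants only shift heights.
- Rotation by $\pi/2$ sends $(x,z,p)$ to $(Jx,z,Jp)$. For the three $J$-triples, the last equation of (1) reads $p_F=Jp_C$, $p_{\bar C}=Jp_B$ and $p_{\bar B}=Jp_V$. This is (vi).

Thus the wreath closes and has all the stated relations. The non-degeneracy clauses of (iii) and (iv) are checked next.

## 4. Non-triviality and distinctness

By (1) and (v), every top view and every slope in the wreath is a constant rotation of one of the three maps
$$(u,v),\qquad \nabla f,\qquad \nabla n. \tag{3}$$
Each of the three occurs, rotated, as a top view.

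**Non-triviality in (iv).** An admissible trivial velocity diagram has constant slope. If neither $F$ nor $V$ is planar, none of the maps (3) is constant.

**Distinctness in (iii).** By (3), all members are admissible exactly when $K(F)K(V)\neq0$. In that case every top view or slope $a$ satisfies $[a]\ne0$, and hence
$$d(a\cdot R\,da)=\pm2[a]\neq0. \tag{4}$$

Apart from the three dual pairs, any two members occur together in a triple $(X,Y,Z)$ of (2). The entries of such a triple are different:

- $X=Y$ would give $x_X=Rx_X$, so $x_X=0$.
- $X=Z$ would give $p_X=Rp_X$, so $p_X=0$.
- $Y=Z$ would give $x_Y=Rp_Y$, so $dz_Y=p_Y\cdot R\,dp_Y$, contrary to (4).

So the only possible coincidences have the form $X=\delta X$. This means $p=x$ and $2z=|x|^2$. For an admissible surface, that is equivalent to lying on the unit sphere.

Suppose two of the three dual pairs collapsed. Then some triple of (2) would have both $X$ and $Y$ self-dual, so $p_Y=x_Y=Rx_X=Rp_X$. This gives $dz_Z=-p_X\cdot R\,dp_X$, again contrary to (4). The proof of Theorem 1 is complete. ∎

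**Remark.** Generically the six admissible members also differ as point sets. Adding constants $\alpha,\beta,\gamma$ to $f,n,c$ shifts $F,V,C,B,\bar C,\bar B$ vertically by $\alpha,\beta,\gamma,-\alpha,-\beta,-\gamma$. An admissible surface meets each vertical line in a countable set. Hence two images can agree for only countably many relative shifts, and all six differ for $(\alpha,\beta,\gamma)$ outside countably many planes.

## 5. The second wreath

The congruence $L$ and the null polarity $\nu=L\delta$ of [2] are
$$L(x,z,p)=(-Jx,\,-z,\,Jp),\qquad \nu(x,z,p)=(-Jp,\ z-x\cdot p,\ Jx).$$
The map $\nu$ is an involution. We use three notions from [2].

- Two surfaces are related by a *Weingarten transformation* if the vector joining corresponding points is tangent to both, and conjugate directions correspond.
- Two surfaces $X,X'$ with parallel tangent planes are *relative minimal* to each other if the endomorphism $dX'\circ(dX)^{-1}$ of the tangent plane has trace zero. This relation is symmetric, because the inverse of an invertible trace-free $2\times2$ matrix is trace-free.
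- The $\nu$-image of such a pair is called *dual relative minimal*.

**Corollary 3 (Darboux wreath II).** *Wherever the surfaces concerned are admissible, the following hold.*

*(a) The pairs $(LV,\bar C)$, $(LB,F)$, $(LC,\bar B)$ are related by $\nu$ and by Weingarten transformations.*

*(b) The pairs $(F,LC)$, $(\bar C,LB)$, $(\bar B,LV)$ have parallel tangent planes and are relative minimal.*

*(c) The pairs $(LV,F)$, $(LC,\bar C)$, $(LB,\bar B)$ have equal top views and are dual relative minimal.*

*Proof.* (a) By Theorem 1(v), the pairs have the form $(\nu X,X)$. The joining vector $(x+Jp,\ x\cdot p)$ is tangent to both surfaces, because
$$p\cdot(x+Jp)=x\cdot p=Jx\cdot(x+Jp).$$
The map $\nu$ changes the second fundamental form $dx\cdot dp$ only by a sign. So conjugate directions correspond.

(b) The pairs are $(X,LZ)$ for the three $J$-triples $(X,Y,Z)$ of (2). By (1), $p_{LZ}=p_X$ and $x_{LZ}=p_Y$. Let $H$ be the Hessian of $Y$, viewed locally as a graph. Then
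$$dx_{LZ}=dp_Y=H\,dx_Y=HJ\,dx_X .$$
Since $H$ is symmetric and $J$ is skew, $\operatorname{tr}(HJ)=0$.

(c) The pairs are $(LY,X)$ for the same triples, and $x_{LY}=-Jx_Y=x_X$. By (a), they are the $\nu$-images of the pairs in (b). ∎
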